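\documentclass[12pt]{article}
\usepackage{a4,amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}{Corollary}
\newtheorem{Proposition}{Proposition}
\newcommand{\gb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}

\begin{document}

\title{Subspace Coverings and Multiple Packings:\\
Sharp Asymptotics in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xia and Fu showed that the Wang-Xing-Safavi-Naini bound on constant
dimension codes is met only by Steiner structures, and sharpened it to a
Johnson type bound. For coverings of the $t$-dimensional subspaces of
$\mathbb{F}_q^n$ by $l$-dimensional subspaces, the counterpart is the
Sch\"onheim type bound. Blackburn and Etzion proved that both bounds are
asymptotically tight for fixed $l$, and asked what happens when $l$ and
$n-l$ both grow. We answer their question for coverings. We give a closed
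formula for the covering number whose relative error tends to zero whenever
$q^{n-t}\to\infty$, with no other condition on the parameters. In
particular, the Sch\"onheim type bound is asymptotically tight in this whole
range. In dual form, this determines the $q$-Tur\'an density of
$r$-dimensional subspaces blocking all $s$-dimensional subspaces
asymptotically as $s\to\infty$, uniformly in $q$ and $r$. Finally, for codes
of list size $\lambda$ and all $l\le n/2$, we show that the
Wang-Xing-Safavi-Naini bound is attained up to a factor
$1-O(\log\lambda/\sqrt\lambda)$, with an absolute implied constant.
\end{abstract}

{\bf keywords:}\quad Constant dimension codes, $q$-covering designs,
$q$-Tur\'an designs, Steiner structures, Sch\"onheim bound, subspace packings.

\section{Introduction}

Let $q$ be a prime power and let $W$ be a vector space of dimension $n$ over
$\mathbb{F}_q$. A subspace of dimension $j$ is called a \emph{$j$-space}, and
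$\gb{n}{j}$ is the number of $j$-spaces of $W$. We always assume
$1\le t<l<n$ and write
\[
e=l-t,\qquad m=n-l,\qquad \delta=e+1 .
\]
A set of $l$-spaces is a \emph{constant dimension code} of minimum dimension
distance at least $2\delta$ if every $t$-space lies in at most one of its
members. Koetter and Kschischang \cite{kk} introduced these codes for random
network coding. Their maximum size is denoted by $A_q[n,2\delta,l]$. A set of
$l$-spaces is a \emph{covering} if every $t$-space lies in at least one of
its members, and the minimum size of a covering is denoted by $C_q[n,l,t]$.
A set with both properties is a \emph{Steiner structure} $S[t,l,n]_q$. Put
\[
B=B_q[n,l,t]=\gb{n}{t}\Big/\gb{l}{t}.
\]

\begin{Proposition}\label{p-wxs}
{\rm\cite{wxs}, \cite[Cor.1]{xf}\quad (Wang-Xing-Safavi-Naini bound)}
We have $A_q[n,2\delta,l]\le B$, with equality if and only if an
$S[t,l,n]_q$ exists.
\end{Proposition}

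The same count gives $C_q[n,l,t]\ge B$. Xia and Fu \cite{xf} improved
Proposition~\ref{p-wxs} to their Johnson type bound II by counting the
codewords through a point. For coverings, that argument gives the following
bound, in which the covering number for $t=0$ is taken to be $1$.

\begin{Proposition}\label{p-sch}
{\rm\cite{ev}\quad (Sch\"onheim type bound)}
\[
C_q[n,l,t]\ge\left\lceil\frac{q^n-1}{q^l-1}\,C_q[n-1,l-1,t-1]\right\rceil .
\]
Hence $C_q[n,l,t]$ is at least
\[
L_q[n,l,t]=\left\lceil\frac{q^n-1}{q^l-1}\left\lceil\frac{q^{n-1}-1}{q^{l-1}-1}
\cdots\left\lceil\frac{q^{m+\delta}-1}{q^{\delta}-1}\right\rceil\cdots
\right\rceil\right\rceil .
\]
\end{Proposition}

The asymptotic behaviour is known at the two ends of the range of $l$. The
second part of the next result rests on work of Beutelspacher and Ueberberg
\cite{bu}.

\begin{Proposition}\label{p-be}{\rm\cite{be}}
{\rm(i)} For fixed $q,l,t$ and $n\to\infty$, both $A_q[n,2\delta,l]$ and
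$C_q[n,l,t]$ equal $(1+o(1))B$.
{\rm(ii)} For fixed $q,m,t$ and large $n$,
$C_q[n,n-m,t]=1+q^m+\cdots+q^{tm}$.
\end{Proposition}

In the setting of (i), Keevash, Sah and Sawhney \cite{kss} proved that
Steiner structures exist for all large $n$ satisfying the divisibility
conditions. Further coverings are constructed in \cite{em,et,ev}. Blackburn
and Etzion \cite[Sec.IV]{be} asked, for codes and for coverings, whether the
bounds remain asymptotically tight when $q$ and $\delta$ are fixed and both
$l$ and $n-l$ grow, for instance when $l=\lfloor\alpha n\rfloor$. The
hypergraph matching method behind (i) does not apply there, since each
$l$-space contains exponentially many $t$-spaces.

In this paper we solve this problem for coverings, and we let $q$ and
$\delta$ vary as well. Put
\[
\sigma=1+q^{-m}+q^{-2m}+\cdots+q^{-tm},\qquad
\kappa=\max\left\{e,\ \left\lfloor\sqrt{em/5}\right\rfloor\right\}.
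\]
Our main result (Theorem~\ref{th-main}) is that, for all $q,n,l,t$,
\[
(1-q^{-\kappa})\,\sigma B\ \le\ L_q[n,l,t]\ \le\ C_q[n,l,t]\ \le\
(1+11q^{-\kappa})\,\sigma B .
\]
Here $q^\kappa\to\infty$ as soon as $q^{n-t}\to\infty$. The key observation
is that the ratio $C_q[n,l,t]/B$ stabilizes exponentially fast as $t$ grows,
uniformly in $e$ and $m$. We deduce an asymptotic formula for the $q$-Tur\'an
densities, and we decide exactly when $C_q[n,l,t]/B\to1$. We then return to
codes and show that the bound $B$ is asymptotically sharp, also at $l=n/2$,
if either a vanishing error probability or an arbitrarily slowly growing list
size is allowed (Corollary~\ref{co-erasure} and Theorem~\ref{th-list}). We do
not determine the asymptotics of $A_q[n,2\delta,l]$ itself for $l$ near $n/2$.

\section{Elementary Bounds}

In this section we collect some estimates, recall the simplest covering, and
bound $L_q[n,l,t]$ from below.

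We use the standard inequality $\gb{u}{v}\le4q^{v(u-v)}$ \cite{kk} freely.
Expanding the Gaussian coefficients gives
\begin{equation}\label{eq-B}
B=\prod_{i=e+1}^{l}\frac{q^{m+i}-1}{q^i-1}
=q^{tm}\prod_{i=e+1}^{l}\frac{1-q^{-m-i}}{1-q^{-i}} .
\end{equation}
Every factor of the first product exceeds $q^m$. Since
$\sum_{i>e}q^{-i}\le q^{-e}$, it follows that
\begin{equation}\label{eq-B2}
(1-q^{-e})B\le q^{tm}\le B .
\end{equation}
The $l$-spaces containing a fixed $e$-space $D$ form a covering, because
$\dim(T+D)\le l$ for every $t$-space $T$. We call it the \emph{trivial
covering}. Its size is
\begin{equation}\label{eq-triv}
\gb{t+m}{t}\le4q^{tm}\le4B .
\end{equation}
This remains true for $m=0$, when the covering consists of the whole space.

\begin{Proposition}\label{p-low}
$L_q[n,l,t]\ge(1-q^{-\max\{e,m\}})\,\sigma B$.
\end{Proposition}
\begin{proof}
Removing the ceilings gives $L_q[n,l,t]\ge B\ge(1-q^{-m})\sigma B$. Next,
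each of the $t$ fractions in the definition of $L_q[n,l,t]$ exceeds $q^m$. So
each step of the iteration takes a positive integer $x$ to at least $q^mx+1$.
Starting from $x=1$ and using (\ref{eq-B2}), we get
$L_q[n,l,t]\ge\sigma q^{tm}\ge(1-q^{-e})\sigma B$.
\end{proof}

\section{Covering Construction I}

In this section we construct coverings that are nearly optimal when $e$ is
large. The normal spread covering of \cite{bu} consists of the hyperplanes of
$\mathbb{F}_{q^m}^{\,t+1}$, and so it needs $n\ge(t+1)m$. We remove this
condition by replacing the coordinate functions with random linear maps.

\begin{Theorem}\label{th-I}
$C_q[n,l,t]\le(1+10q^{-e})\,\sigma q^{tm}$.
\end{Theorem}
\begin{proof}
Let $K=\mathbb{F}_{q^m}$. Choose $\mathbb{F}_q$-linear maps
$\xi_0,\ldots,\xi_t:W\to K$ independently and uniformly at random. For each
of the $\sigma q^{tm}$ points $c=(c_0:\cdots:c_t)$ of $PG(t,q^m)$, put
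\[
Y_c=\ker(c_0\xi_0+\cdots+c_t\xi_t).
\]
Then $\dim Y_c\ge n-m=l$. For a $t$-space $T$, the condition $T\subseteq Y_c$
consists of $t$ homogeneous $K$-linear equations in the $t+1$ unknowns $c_j$,
one for each vector of a basis of $T$. Hence every $t$-space lies in some
$Y_c$. Replacing each $Y_c$ by its trivial covering, we obtain a covering of
$W$.

Fix $c$. The map $\sum c_j\xi_j$ is a uniformly random linear map from $W$ to
$K$. If $\dim Y_c=l+i$, then its image has codimension $i$ in $K$. This has
probability at most
\[
\gb{m}{i}q^{-in}\le4q^{-i(l+i)} .
\]
In that case $Y_c$ contributes one $l$-space if $i=0$, and at most $4q^{ti}$
otherwise, by (\ref{eq-triv}). Its expected contribution is therefore at most
\[
1+16\sum_{i\ge1}q^{-i(e+i)}\le1+16q^{-e}\sum_{i\ge1}2^{-i^2}\le1+10q^{-e}.
\]
Summing over $c$, we see that some choice of the $\xi_j$ gives the stated
bound.
\end{proof}

\section{Covering Construction II}

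In this section we treat the case where $m$ is large and $e$ may be as small
as $1$. We first reduce to small $t$. Then we construct nearly optimal
coverings for small $t$ by repeatedly shortening Gabidulin codes.

Write $R(t,e,m)=C_q[n,l,t]/B_q[n,l,t]$, where $l=t+e$ and $n=t+e+m$. In dual
terms, the next proof lifts a blocking set from a quotient space, an idea
that also occurs in \cite{em}. What matters here is that the loss does not
depend on $t$, $e$ or $m$.

\begin{Theorem}\label{th-red}
For $1\le a\le t$,
\[
R(a,e,m)\le R(t,e,m)\le R(a,e,m)+4q^{-a}.
\]
\end{Theorem}
\begin{proof}
The left inequality follows from Proposition~\ref{p-sch} and (\ref{eq-B}).
For the right one, fix a subspace $U$ of $W$ of codimension $t-a$, so that
$\dim U=a+e+m$. Let $\mathcal{C}_0$ be a minimum covering of the $a$-spaces
of $U$ by $(a+e)$-spaces, and let
\[
\mathcal{C}_1=\{X:\ X+U=W,\ X\cap U\in\mathcal{C}_0\}.
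\]
The members of $\mathcal{C}_1$ are $l$-spaces. Those with $X\cap U=X_0$
correspond to the complements of the $m$-space $U/X_0$ in $W/X_0$, so there
are $q^{(t-a)m}$ of them. By (\ref{eq-B}),
$q^{(t-a)m}B_q[a+e+m,a+e,a]\le B$. Thus $|\mathcal{C}_1|\le R(a,e,m)B$.

Let $T$ be a $t$-space with $T+U=W$. Then $T\cap U$ is an $a$-space and lies
in some $X_0\in\mathcal{C}_0$. The subspace $X=T+X_0$ satisfies $X+U=W$ and
$X\cap U=(T\cap U)+X_0=X_0$. Hence $T$ is covered by $\mathcal{C}_1$.

Every other $t$-space lies in a hyperplane containing $U$. There are at most
$q^{t-a}$ such hyperplanes, and the trivial covering of each has at most
$4q^{t(m-1)}$ members. Adding all of these to $\mathcal{C}_1$ completes the
covering, at a cost of at most $4q^{tm-a}\le4q^{-a}B$ further $l$-spaces.
\end{proof}

For an extension field $K$ of $\mathbb{F}_q$ of degree at least $t$, let
$\mathcal{G}(K)$ be the set of the $|K|^t$ maps
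\[
f(x)=f_0x+f_1x^q+\cdots+f_{t-1}x^{q^{t-1}},\qquad f_j\in K .
\]
This is a Gabidulin code \cite{g}. A nonzero member has at most $q^{t-1}$
roots. By counting, we obtain the following interpolation property.
\begin{quote}
$(*)$\quad Every $\mathbb{F}_q$-linear map from a $t$-space of $K$ into $K$
is the restriction of exactly one member of $\mathcal{G}(K)$.
\end{quote}
The graphs of these maps form a subspace analog of a transversal design
\cite{es}. The next step imitates the classical truncation of transversal
designs; see, e.g., \cite{w}. Call a subspace \emph{$A$-free} if it meets $A$
in $\{0\}$.

\begin{Proposition}\label{p-step}
Let $\dim Y=l+i$ with $i\ge0$, and let $\dim A=l$. There is a family of
$A$-free subspaces of $Y\oplus A$, each of dimension at least $l$, such that
\begin{itemize}
\item[\rm(i)] every $A$-free $t$-space of $Y\oplus A$ lies in exactly one
member;
\item[\rm(ii)] the proportion of these $t$-spaces that lie in members of
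dimension greater than $l$ is at most $q^{-e}$, and it is $0$ if $i=0$.
\end{itemize}
\end{Proposition}
\begin{proof}
Identify $Y$ with $K=\mathbb{F}_{q^{l+i}}$, and identify $A$ with an
$l$-space of a second copy of $K$. For $f\in\mathcal{G}(K)$, put
\[
Y_f=\{(x,f(x)):\ x\in K,\ f(x)\in A\}.
\]
This subspace is $A$-free, and it is isomorphic to the kernel of the map
$K\to K/A$ induced by $f$. So $l\le\dim Y_f\le l+i$. The $A$-free $t$-spaces
are the graphs of the linear maps from $t$-spaces of $K$ into $A$. Thus there
are $\gb{l+i}{t}q^{lt}$ of them, and (i) follows from $(*)$.

If $\dim Y_f>l$, then $\varphi\circ f=0$ for some nonzero linear functional
$\varphi:K\to\mathbb{F}_q$ vanishing on $A$. For a fixed $\varphi$, the
linear map $f\mapsto\varphi\circ f$ is onto the dual space of $K$, as the
maps $f(x)=f_0x$ already show. Up to scalars there are $(q^i-1)/(q-1)$
choices of $\varphi$. Hence the proportion of $f$ with $\dim Y_f>l$ is at
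most
\[
\frac{q^i-1}{q-1}\,q^{-l-i}\le\sum_{j>l}q^{-j}.
\]
By (\ref{eq-B}) with $i$ in place of $m$, the proportion of $A$-free
$t$-spaces lying in members of dimension exactly $l$ is at least
\[
\Big(1-\sum_{j>l}q^{-j}\Big)\frac{q^{(l+i)t}\gb{l}{t}}{q^{lt}\gb{l+i}{t}}
\ge\Big(1-\sum_{j>l}q^{-j}\Big)\prod_{j=e+1}^{l}(1-q^{-j})
\ge1-\sum_{j>e}q^{-j}\ge1-q^{-e}.
\]
This proves (ii).
\end{proof}

\begin{Theorem}\label{th-II}
If $m=b+cl$ with integers $b\ge0$ and $c\ge1$, then
\[
R(t,e,m)\le1+3q^{-ce}+4q^{-b}.
\]
\end{Theorem}
\begin{proof}
Write $W=U\oplus A_1\oplus\cdots\oplus A_c$, where $\dim U=l+b$ and
$\dim A_j=l$. Put $V_j=A_1\oplus\cdots\oplus A_j$. We construct families
$\mathcal{F}_j$ of $V_j$-free subspaces of $U\oplus V_j$, each of dimension
at least $l$, with two properties. Every $V_j$-free $t$-space of
$U\oplus V_j$ lies in exactly one member, and the proportion of these
$t$-spaces lying in members of dimension greater than $l$ is at most
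$q^{-je}$.

Start with $\mathcal{F}_0=\{U\}$. Let $\mathcal{F}_j$ be the union, over
$Y\in\mathcal{F}_{j-1}$, of the families given by Proposition~\ref{p-step} in
$Y\oplus A_j$. Its members are $V_j$-free. The projection along $A_j$ maps a
$V_j$-free $t$-space $T$ onto a $V_{j-1}$-free $t$-space, which lies in
exactly one $Y\in\mathcal{F}_{j-1}$. So $T$ lies in exactly one
$Y\oplus A_j$, and hence in exactly one member of $\mathcal{F}_j$. Every
$V_{j-1}$-free $t$-space has the same number $q^{lt}$ of preimages.
Therefore, by Proposition~\ref{p-step}(ii), the proportion lying in members
of dimension greater than $l$ is multiplied by at most $q^{-e}$ at each step.

Now keep the members of $\mathcal{F}_c$ of dimension $l$, and replace every
other member $Y$ by its trivial covering. By (\ref{eq-triv}), that covering
has at most $4\gb{\dim Y}{t}/\gb{l}{t}$ members. No two members of
$\mathcal{F}_c$ share a $t$-space, so we have covered all $V_c$-free
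$t$-spaces by at most $(1+3q^{-ce})B$ subspaces of dimension $l$.

Finally, fix an $e$-space $D\subseteq U$. For each $1$-space
$P\subseteq V_c$, add all $l$-spaces containing $D+P$. These cover every
$t$-space containing $P$. The number of added $l$-spaces is at most
\[
q^{cl}\gb{t-1+m}{t-1}\le4q^{cl+(t-1)m}=4q^{tm-b}\le4q^{-b}B .\qedhere
\]
\end{proof}

\section{Covering Numbers and $q$-Tur\'an Densities}

In this section we combine the two constructions to obtain the main theorem.
We then translate it to the $q$-Tur\'an problem and decide when the bound $B$
itself is asymptotically tight.

\begin{Theorem}\label{th-main}
For every prime power $q$ and all $1\le t<l<n$,
\[
(1-q^{-\kappa})\,\sigma B\le L_q[n,l,t]\le C_q[n,l,t]\le
(1+11q^{-\kappa})\,\sigma B .
\]
In particular, along any sequence of parameters with $q^{n-t}\to\infty$,
\[
C_q[n,l,t]=(1+o(1))L_q[n,l,t]
=(1+o(1))\,\frac{1-q^{-(t+1)(n-l)}}{1-q^{-(n-l)}}\cdot
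\frac{\gb{n}{t}}{\gb{l}{t}} .
\]
\end{Theorem}
\begin{proof}
Since $\kappa\le\max\{e,m\}$, the lower bounds follow from
Propositions~\ref{p-sch} and~\ref{p-low}. If $\kappa=e$, the upper bound
follows from Theorem~\ref{th-I} and (\ref{eq-B2}).

Suppose $\kappa>e$, so that $m\ge5\kappa^2/e$. Put $t'=\min\{t,\kappa\}$,
$l'=t'+e$ and $c=\lceil\kappa/e\rceil$. Then $l'\le2\kappa$ and
$c\le2\kappa/e$. Hence $b=m-cl'\ge\kappa^2/e\ge\kappa$, and
Theorem~\ref{th-II} gives $R(t',e,m)\le1+7q^{-\kappa}$. If $t'<t$, we apply
Theorem~\ref{th-red} with $a=\kappa$. In either case
$R(t,e,m)\le1+11q^{-\kappa}$, which suffices because $\sigma\ge1$.

For the last assertion, note that $em\ge e+m-1=n-t-1$. Thus
$\kappa\ge\max\{1,\lfloor\sqrt{(n-t-1)/5}\rfloor\}$, and
$q^{n-t}\to\infty$ implies $q^\kappa\to\infty$.
\end{proof}

For example, take $q=2$ and the parameters $n=100$, $l=40$, $\delta=20$ used
in \cite{xf}. Then $\kappa=19$ and $C_2[100,40,21]<1.00003B$, while the
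trivial covering has size about $3.46B$. For $n=2000$, $l=1000$ and
$\delta=2$ we have $\kappa=14$ and $C_2[2000,1000,999]<1.0007B$, while the
trivial covering has size about $2B$.

For $1\le r<s<n$, the \emph{$q$-Tur\'an number} $T_q[n,s,r]$ is the minimum
size of a set of $r$-spaces of $W$ such that every $s$-space contains one of
them. Taking orthogonal complements gives $T_q[n,s,r]=C_q[n,n-r,n-s]$
\cite{ev}. For these parameters $B=\gb{n}{r}/\gb{s}{r}$, so that
\[
T_q[n,s,r]\Big/\gb{n}{r}=R(n-s,s-r,r)\Big/\gb{s}{r}.
\]
By Theorem~\ref{th-red}, this ratio converges as $n\to\infty$, with relative
error at most $4q^{-(n-s)}$. Its limit $\tau_q(s,r)$ is the
\emph{$q$-Tur\'an density}. Letting $t\to\infty$ in Theorem~\ref{th-main}, we
obtain the following result.

\begin{Corollary}\label{co-turan}
Let $\kappa=\max\{s-r,\lfloor\sqrt{r(s-r)/5}\rfloor\}$. Then
\[
1-q^{-\kappa}\le(1-q^{-r})\gb{s}{r}\,\tau_q(s,r)\le1+11q^{-\kappa}.
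\]
Hence $\tau_q(s,r)=(1+o(1))\big/\big((1-q^{-r})\gb{s}{r}\big)$ as
$s\to\infty$, uniformly in $q$ and in $1\le r<s$.
\end{Corollary}

\begin{Corollary}\label{co-iff}
Along a sequence of parameters with $n\to\infty$, we have
$C_q[n,l,t]/B\to1$ if and only if $q^{n-l}\to\infty$.
\end{Corollary}
\begin{proof}
If $q^m\to\infty$, then $\sigma\to1$ and Theorem~\ref{th-main} applies.
Otherwise, pass to a subsequence on which $q$ and $m$ are fixed and $e$ is
either fixed or tends to infinity. If $e\to\infty$, then
Theorem~\ref{th-main} gives $R(t,e,m)\ge1+q^{-m}-o(1)$.

If $e$ is fixed, then $t\to\infty$. By Theorem~\ref{th-red} it is enough to
find one value of $t$ with $R(t,e,m)>1$. Take $t$ so that $l\ge m+2$. If
$R(t,e,m)=1$, then a minimum covering is a Steiner structure, and so
$A_q[n,2\delta,l]=B\ge q^{(l-e)m}$. By orthogonal complementation,
$A_q[n,2\delta,l]=A_q[n,2\delta,m]$. This number is $1$ if $e\ge m$.
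Otherwise it is at most $2q^{(m-e)l}$, by Proposition~\ref{p-wxs} and
(\ref{eq-B2}). Both values are less than $q^{(l-e)m}$, a contradiction.
\end{proof}

\section{Constant Dimension Codes}

In this section we show that the Wang-Xing-Safavi-Naini bound is
asymptotically sharp under two relaxations of unique decoding. The first
allows a small error probability, and the second allows a list of candidates.

Suppose a uniformly random member of a set $\mathcal{C}$ of $l$-spaces is
sent over the operator channel of \cite{kk} and suffers $e$ random erasures.
That is, a uniformly random $t$-space inside it is received. If the members
of $\mathcal{C}$ contain $N$ different $t$-spaces in total, the best decoder
succeeds with probability $N/(|\mathcal{C}|\gb{l}{t})$. This is at most
$B/|\mathcal{C}|$, with equality for coverings. So vanishing error
probability requires $|\mathcal{C}|\le(1+o(1))B$, and Theorem~\ref{th-main}
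gives the converse.

\begin{Corollary}\label{co-erasure}
There is a set of at least $B$ subspaces of dimension $l$ that corrects $e$
random erasures with error probability at most $11q^{-\kappa}+q^{-m}$.
\end{Corollary}

Now let $A_q^{(\lambda)}[n,2\delta,l]$ be the maximum size of a set of
$l$-spaces such that every $t$-space lies in at most $\lambda$ members. These
sets are the \emph{subspace packings} of \cite{ekoo}. They correct every
pattern of $e$ erasures with list size $\lambda$. Counting $t$-spaces gives
$A_q^{(\lambda)}[n,2\delta,l]\le\lambda B$. Each $t$-space lies in
$\gb{n-t}{e}$ subspaces of dimension $l$, so only
$\lambda\le\gb{n-t}{e}$ is of interest.

\begin{Theorem}\label{th-list}
For every $q$, all $1\le t<l\le n/2$, and all integers
$1\le\lambda\le\gb{n-t}{e}$,
\[
\left(1-\frac{3\ln\lambda+4}{\sqrt\lambda}\right)\lambda B\le
A_q^{(\lambda)}[n,2\delta,l]\le\lambda B .
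\]
\end{Theorem}
\begin{proof}
We may assume that the left side is positive, so $\lambda>16$. Put
$\varepsilon=3\ln\lambda/\sqrt\lambda<1$. By Chernoff's inequality, a
binomial random variable $Z$ of mean at most $(1-\varepsilon)\lambda$
satisfies
\begin{equation}\label{eq-ch}
\Pr[Z\ge\lambda]\le\exp(-\varepsilon^2\lambda/2)=\lambda^{-4.5\ln\lambda}.
\end{equation}

First suppose $\lambda>q^{2em/3}$. Since $t<m$, we have
$\gb{l}{t}\le4q^{te}\le4\lambda^{3/2}$. Select each $l$-space independently
with probability $(1-\varepsilon)\lambda/\gb{n-t}{e}$. The expected number
selected is $(1-\varepsilon)\lambda B$. Delete a selected $l$-space if one of
its $t$-spaces lies in at least $\lambda$ other selected $l$-spaces. By
(\ref{eq-ch}), a selected $l$-space is deleted with probability at most
$4\lambda^{3/2-4.5\ln\lambda}\le\lambda^{-1/2}$. This proves the bound in the
first case.

From now on $\lambda q^{-em}\le\lambda^{-1/2}$. We use the lifted Gabidulin
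codes of \cite{kk}. Given an $m$-space $A$, identify it with
$K=\mathbb{F}_{q^m}$, and identify a complement $U$ of $A$ with a subspace of
a second copy of $K$. This is possible because $l\le m$. For a linear map
$g:U\to A$, let $\mathcal{L}(A,g)$ consist of the graphs of the maps
$g+f|_U$ with $f\in\mathcal{G}(K)$. It has $q^{tm}$ members, all $A$-free,
and by $(*)$ no two of them share a $t$-space. If $g$ is uniformly random, a
given $l$-space belongs to $\mathcal{L}(A,g)$ with probability at most
$q^{tm-lm}=q^{-em}$.

We claim that there are $m$-spaces $A_1,\ldots,A_J$, not necessarily
distinct, such that every $t$-space is $A_j$-free for at most $\lambda$
indices $j$, and
\begin{equation}\label{eq-J}
J\le2\lambda,\qquad Jq^{tm}\ge(1-\varepsilon-3\lambda^{-1/2})\lambda B .
\end{equation}
Given the claim, choose the maps $g_j$ independently at random. Every
$t$-space lies in at most $\lambda$ members of
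$\bigcup_j\mathcal{L}(A_j,g_j)$. The expected size of this union is at least
\[
Jq^{tm}-\binom J2q^{tm-em}\ge(1-\lambda^{-1/2})Jq^{tm},
\]
and the theorem follows.

To prove the claim, let $a$ be the least integer with $q^a\ge\sqrt\lambda$.
If $a\le e$, take any $J=\lambda$ subspaces and use (\ref{eq-B2}). Otherwise
$a\ge2$, so $q^a\le q^{2(a-1)}<\lambda$. Put $u=\min\{a,l\}>e$ and
$v=\min\{a,m\}$, and fix subspaces $A^-\subseteq A^+$ of dimensions $m-v$ and
$m+u$. Choose the $A_j$ independently and uniformly among the $m$-spaces
between $A^-$ and $A^+$. For a fixed $(u-e)$-space $S$ of $A^+/A^-$, the
probability that $A_j/A^-$ meets $S$ trivially is
\[
p=q^{v(u-e)}\gb{v+e}{e}\Big/\gb{u+v}{u}
=\prod_{i=e+1}^{u}\frac{1-q^{-i}}{1-q^{-v-i}}\ge\frac12 .
\]
Take $J=\lfloor(1-\varepsilon)\lambda/p\rfloor\le2\lambda$. There are at most
$4q^{a^2}\le4\lambda^{\log_2\lambda}<\lambda^{4.5\ln\lambda}$ choices of $S$.
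By (\ref{eq-ch}), we can therefore fix the $A_j$ so that each $S$ meets
$A_j/A^-$ trivially for at most $\lambda$ indices $j$.

Let $T$ be a $t$-space. If $T$ is not $A^-$-free, it is $A_j$-free for no
$j$. Otherwise the image of $T\cap A^+$ in $A^+/A^-$ has dimension at least
$t+(m+u)-n=u-e$, and so it contains some $S$. Whenever $T$ is $A_j$-free,
this $S$ meets $A_j/A^-$ trivially. So this happens for at most $\lambda$
indices.

It remains to check the second inequality in (\ref{eq-J}). By (\ref{eq-B}),
\[
\frac{q^{tm}}{pB}=\prod_{i=e+1}^{u}\frac{1-q^{-v-i}}{1-q^{-m-i}}
\prod_{i=u+1}^{l}\frac{1-q^{-i}}{1-q^{-m-i}} .
\]
The first product is $1$ if $v=m$, and at least $1-q^{-a}$ if $v=a$. The
second is $1$ if $u=l$, and at least $1-q^{-a}$ if $u=a$. Thus
$q^{tm}/p\ge(1-2\lambda^{-1/2})B$. Since
$J\ge(1-\varepsilon-1/\lambda)\lambda/p$, the claim follows.
\end{proof}

\section{Concluding Remarks}

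We have determined the covering numbers $C_q[n,l,t]$ asymptotically whenever
$q^{n-t}\to\infty$. For coverings, this answers the question of Blackburn and
Etzion for every ratio $l/n$. What is left is the exact value of
$\tau_q(s,r)$ for fixed $q$, $s$ and $r$, which Theorem~\ref{th-red} reduces
to a finite problem at any prescribed precision. We also do not know whether,
for fixed $e$, the exponent $\kappa$ can be raised from order $\sqrt m$ to
order $m$.

For codes, Theorem~\ref{th-list} shows that the gap to the
Wang-Xing-Safavi-Naini bound closes as the list size grows, at a rate
independent of all other parameters. The case $\lambda=1$ with $l$ near $n/2$
is not settled here. Theorem~\ref{th-red} does not carry over to it, because
every member of $\mathcal{C}_1$ contains $t$-spaces with $T+U\ne W$ when
$a<t$, and these are covered more than once. A natural next problem is the
asymptotic value of $A_2[2l,4,l]$, the worst case in the analysis of Heinlein
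and Kurz \cite{hk}.

\end{document}
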